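\documentclass{article}
\usepackage[a4paper,top=2cm,bottom=3cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rd}{\mathbb{R}^d}
\newcommand{\sph}{\mathbb{S}^{d-1}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\dx}{\,\mathrm{d}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tod}{\underset{\rho\to\infty}{\overset{d}{\longrightarrow}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}

\title{Point process convergence of large inradii and large holes\\ of Gibbs processes at all activities}
\author{Claude}
\date{Autonomous unpublished manuscript}

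\begin{document}
\maketitle

\begin{abstract}
We study extremes of Voronoi tessellations generated by Gibbs point processes with finite interaction range, such as the hard-sphere, Strauss and area-interaction processes. For every activity and every Gibbs measure, we prove that the large inradii and the large empty balls in a growing window, rescaled by the pressure and shifted, converge to two independent Poisson processes. The shift is random in general, but it is common to both processes. This yields limit laws with explicit deterministic normalizations for the spacings of the largest inradii and for the comparison of the coverage threshold with the maximal inradius. If correlations decay at some polynomial rate, the shift is deterministic and both maxima are asymptotically Gumbel. For hard spheres we also find the limit law of the minimal inradius at all but countably many activities. The proofs rest on a contact theorem: the particle density at the wall of a large spherical cavity converges to the pressure at a polynomial rate, uniformly in the boundary condition.
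\end{abstract}

\noindent\textbf{MSC:} 60D05, 60G55, 60G70, 82B21

\section{Introduction and main results}\label{sec:intro}

This paper concerns the largest nearest neighbour distances and the largest empty balls of a Gibbs point process in a growing observation window. We show that they have Poisson statistics, with no restriction on the activity and no assumption that the Gibbs measure is unique.

Let $d\ge2$. We write $B(x,r)$ for the open ball with center $x$ and radius $r$, $|\cdot|$ for both the Lebesgue measure and the Euclidean norm, $v_d$ for the volume of the unit ball and $\sigma$ for the surface measure on $\sph$. A configuration is a locally finite subset of $\rd$. For a configuration $\omega$ and $x\in\omega$, the inradius $r(x,\omega)$ is the radius of the largest ball around $x$ inside the Voronoi cell of $x$. Thus $B(x,2r(x,\omega))$ is the \emph{nearest neighbour ball} of $x$. A \emph{hole} of $\omega$ is a ball $B(y,r)$ that contains no point of $\omega$ and whose center is interior to the convex hull of $\omega\cap\partial B(y,r)$. Every local maximum of $\dist(\cdot,\omega)$ is the center of a hole.

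To define Gibbs processes, we fix an activity $z>0$ and give a finite configuration $\omega$ the weight
\begin{equation}\label{eq:weight}
w(\omega):=z^{\#\omega}e^{-H(\omega)}\prod_{\{x,y\}\subseteq\omega}a(x-y).
\end{equation}
Here $-\log a$ is a pair potential and $H$ is a multi-body energy. We always assume the following.
\begin{itemize}
\item[(A1)] The function $a:\rd\to[0,\infty)$ is measurable, even and bounded, $a(v)=1$ for $|v|\ge1$, and the distributional gradient $Da$ is a finite vector measure. Either $a\le1$, or $a$ vanishes near the origin.
\item[(A2)] The function $H$ is real-valued and translation invariant, and $H(\emptyset)=H(\{0\})=0$. The increment $h(x,\omega):=H(\omega\cup\{x\})-H(\omega)$ depends on $\omega$ only through $\omega\cap B(x,1)$. For some constant $L_0$, it is bounded by $L_0$ in absolute value and $L_0$-Lipschitz in $x$. For each $k\ge1$, the second order distributional derivatives of $(y_1,\dots,y_k)\mapsto h(0,\{y_1,\dots,y_k\})$ on $B(0,3)^k$ are measures of total variation at most $L_0^k$.
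\end{itemize}
With $H=0$ this includes the hard-sphere model $a(v)=\mathbf 1\{|v|\ge1\}$, the Strauss process, square-well potentials and all smooth repulsive potentials of finite range. With $a=1$ it includes the area-interaction process
\begin{equation}\label{eq:area}
H(\omega)=\beta\Big(\Big|\bigcup_{x\in\omega}B(x,\tfrac12)\Big|-2^{-d}v_d\,\#\omega\Big),\qquad\beta\in\R .
\end{equation}
To check the last part of (A2), note that here $h(0,\{y_1,\dots,y_k\})$ equals $\beta\int \mathbf 1_B(x)\prod_i(1-\mathbf 1_B(x-y_i))\dx x$ up to a constant, where $B=B(0,\frac12)$. After at most one integration by parts, two derivatives fall on different factors. For large $\beta$ this model has a phase transition \cite{Ruelle}.

The Papangelou intensity is $\kappa(x,\tau):=ze^{-h(x,\tau)}\prod_{y\in\tau}a(x-y)$. We put
\[
w(\{x_1,\dots,x_k\}\mid\tau):=\prod_{i=1}^k\kappa(x_i,\tau\cup\{x_1,\dots,x_{i-1}\}),\qquad Z(\Lambda,\tau):=\int_\Lambda w(\omega\mid\tau)\dx\omega ,
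\]
where $\int_\Lambda\cdots\dx\omega$ stands for $\sum_{k\ge0}\frac1{k!}\int_{\Lambda^k}\cdots\dx x_1\cdots\dx x_k$. Let $\p_{\Lambda,\tau}$ be the law with density $w(\cdot\mid\tau)/Z(\Lambda,\tau)$. A configuration is \emph{admissible} if $a(x-y)>0$ for all its distinct points $x,y$. An almost surely admissible point process $\eta$ on $\rd$ is \emph{Gibbs in $D$} if, for every bounded Borel set $\Lambda\subseteq D$, the conditional law of $\eta\cap\Lambda$ given $\eta\setminus\Lambda$ is $\p_{\Lambda,\eta\setminus\Lambda}$. It is a \emph{Gibbs process} if this holds for $D=\rd$. We do not require stationarity. The \emph{pressure} is
\[
p=p(z):=\lim_{L\to\infty}L^{-d}\log Z([0,L]^d,\emptyset)\in(0,\infty).
\]
For $a=1$ and $H=0$ we obtain the Poisson process of intensity $z$, and $p=z$.

For independent points, Gumbel limits go back to Henze \cite{Henze} for the largest nearest neighbour distance and to Janson \cite{Janson} for the coverage threshold. See \cite{CC} for Poisson--Voronoi tessellations and \cite{SSP} for Poisson--Laguerre tessellations. Results for dependent points include the Gauss--Poisson process \cite{Chenavier} and the Ginibre ensemble \cite{Moreillon}, whose void probabilities are given by exact formulas. For Gibbs processes, Last and Otto \cite{LO} proved Poisson approximation for dependent thinnings, in particular for the thinning that retains the isolated points. They assume that a percolation model on a dominating Poisson process is subcritical. Hirsch, Otto and Svane \cite{HOS} relaxed this assumption for pair potentials and admitted stabilizing thinning rules, but they too need a subcritical dominating model, and hence a small activity.

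There are two obstacles to an extreme value theory at general activities. No decay of correlations is available, and none can hold for all Gibbs measures. Moreover, void probabilities are not explicit, whereas a limit law requires their ratios up to a factor $1+o(1)$. We overcome both.

Fix a compact convex set $W\subset\rd$ of volume one and let $W_\rho:=\rho W$. Define
\[
\alpha_d:=\frac{v_{d-1}^d}{2^dv_d^{d-2}},\qquad b_\rho:=(d-1)\log\log\rho^d+\log\frac{\alpha_d\,p}{z}.
\]
Convergence of point processes refers to the vague topology. The sets $[u,\infty]$ are compact in $(-\infty,\infty]$, so that convergence on this space includes convergence of the largest points.

\begin{theorem}\label{thm:main}
Let $z>0$ be arbitrary and let $\eta$ be any Gibbs process. There are random variables $S_\rho$, with $|S_\rho-\log\rho^d|\le C(\log\rho)^{1-1/(2d)}$ for a constant $C$ and all large $\rho$, such that the point processes
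\[
\xi_\rho:=\sum_{x\in\eta\cap W_\rho}\delta_{2^dv_dp\,r(x,\eta)^d-S_\rho},\qquad
\chi_\rho:=\sum_{\substack{B(y,r)\text{ hole of }\eta\\ y\in W_\rho}}\delta_{v_dp\,r^d-S_\rho-b_\rho}
\]
on $(-\infty,\infty]$ satisfy
\[
(\xi_\rho,\chi_\rho)\tod(\zeta,\zeta'),
\]
where $\zeta$ and $\zeta'$ are independent Poisson processes with intensity measure $e^{-u}\dx u$. The convergence also holds conditionally on the shift: $\e[F(\xi_\rho,\chi_\rho)\mid S_\rho]\to\e F(\zeta,\zeta')$ in probability for every bounded continuous $F$.
\end{theorem}

The scale is set by the pressure and not by the intensity of $\eta$, so it is the same in coexisting phases. The shift $S_\rho$ is defined in \eqref{eq:shift}. It depends only on the points in a grid of thin corridors, whose volume fraction tends to zero, and it cancels in differences. Let $R_{1,\rho}\ge R_{2,\rho}\ge\dots$ be the inradii of the points of $\eta\cap W_\rho$, and let $C_\rho:=\max_{y\in W_\rho}\dist(y,\eta)$ be the coverage threshold.

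\begin{cor}\label{cor:main}
For every activity and every Gibbs process the following hold.
\begin{itemize}
\item[a)] With independent standard Gumbel random variables $G$ and $G'$,
\[
\big(2^dv_dp\,R_{1,\rho}^d-S_\rho,\ v_dp\,C_\rho^d-S_\rho-b_\rho\big)\tod(G,G').
\]
\item[b)] For each $k$, the variables $j\,2^dv_dp\,(R_{j,\rho}^d-R_{j+1,\rho}^d)$, $j=1,\dots,k$, converge jointly in distribution to independent standard exponential random variables.
\item[c)] For all $u\in\R$,
\[
\lim_{\rho\to\infty}\p\big(v_dp\,(C_\rho^d-2^dR_{1,\rho}^d)-b_\rho\le u\big)=\frac1{1+e^{-u}}.
\]
\end{itemize}
\end{cor}

A weak form of mixing makes the shift deterministic. We call a stationary point process $\eta$ \emph{polynomially mixing} if there are $C,\vartheta>0$ such that
\begin{equation}\label{eq:mixing}
|\p(E\cap F)-\p(E)\p(F)|\le C\ell^C|x|^{-\vartheta}
\end{equation}
whenever $\ell\ge1$, $x\ne0$, and the events $E$ and $F$ are determined by $\eta\cap B(0,\ell)$ and $\eta\cap B(x,\ell)$, respectively. The exponent $\vartheta$ may be arbitrarily small.

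\begin{theorem}\label{thm:mixing}
Let $\eta$ be a stationary, polynomially mixing Gibbs process. For large $\rho$ define $s_\rho$ by
\[
z\rho^d\,\p\big(\eta\cap B(0,(s_\rho/(v_dp))^{1/d})=\emptyset\big)=1 .
\]
Then $S_\rho-s_\rho\to0$ in probability, so that Theorem \ref{thm:main} and Corollary \ref{cor:main} a) hold with $s_\rho$ in place of $S_\rho$. If the atoms of $\xi_\rho$ and $\chi_\rho$ are marked with the rescaled centers $x/\rho$ and $y/\rho$, the limits are independent Poisson processes on $W\times(-\infty,\infty]$ with intensity measure $\mathrm dy\,e^{-u}\dx u$.
\end{theorem}

\begin{cor}\label{cor:examples}
The conclusions of Theorem \ref{thm:mixing} hold for every stationary Gibbs process in the following cases:
\begin{itemize}
\item[a)] the area-interaction process with any $\beta>0$, for Lebesgue almost every $z>0$;
\item[b)] $H=0$, $a=e^{-\phi}\le1$ and $z<e/\Delta_\phi$, where $\Delta_\phi\le\int(1-a(v))\dx v$ is the potential-weighted connective constant, see \cite{MP}.
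\end{itemize}
\end{cor}

For the Poisson process one has $s_\rho=\log(z\rho^d)$, and we recover the Gumbel laws of \cite{CC} and \cite{Janson}. We do not expect a deterministic shift for mixtures of different phases. Whether one exists for every ergodic Gibbs process is not decided here.

For hard spheres our method also gives the small inradii. The pressure is a convex function of $\log z$, so it is differentiable at all but countably many activities.

\begin{theorem}\label{thm:small}
Let $\eta$ be any Gibbs process of the hard-sphere model at an activity $z$ where $p$ is differentiable, and let $\bar\gamma:=zp'(z)$. Then $p>\bar\gamma$, and $\sum_{\{x,y\}\subseteq\eta\cap W_\rho}\delta_{\rho^d(|x-y|-1)}$ converges in distribution to a Poisson process on $[0,\infty)$ with constant intensity $d(p-\bar\gamma)$. Moreover,
\[
2d(p-\bar\gamma)\rho^d\Big(\min_{x\in\eta\cap W_\rho}r(x,\eta)-\frac12\Big)
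\]
converges in distribution to a standard exponential random variable.
\end{theorem}

The main ingredient of Theorem \ref{thm:main} is part a) of the following contact theorem.

\begin{theorem}\label{thm:contact}
There is a constant $C=C(d,z,a,H)$ such that the following hold for $4\le r\le r'$.
\begin{itemize}
\item[a)] If $\eta$ is Gibbs in $B(0,3r')$ and $V:=|B(0,r')\setminus B(0,r)|$, then
\[
\bigg|\log\frac{\p(\eta\cap B(0,r)=\emptyset)}{\p(\eta\cap B(0,r')=\emptyset)}-pV\bigg|\le Cr^{-1/5}V .
\]
\item[b)] If $\eta$ has the law $\p_{B(0,r),\emptyset}$, then the average of the density $\e\kappa(x,\eta)$ over $x\in\partial B(0,r)$ differs from $p$ by at most $Cr^{-1/5}$.
\end{itemize}
\end{theorem}

That the density at the wall of a large cavity equals the pressure is a basic premise of scaled particle theory \cite{RFL}. For a gas in a spherical container, as in part b), Presutti \cite{Presutti} proved convergence on average over the radius. For a flat wall and repulsive potentials, Michelen and Perkins \cite{MP} proved the identity under strong spatial mixing. Theorem \ref{thm:contact} needs neither averaging over the radius nor mixing.

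We briefly describe the proofs. An integration by parts, which expresses the balance of forces, writes the density at the wall as an integral of the mean stress around the cavity. The virial theorem identifies the mean stress in a large cube with the pressure. For smooth potentials this theorem is classical and is proved by deforming the cube; see \cite{Varadhan,OVY}. We use the same idea. Since a deformation makes hard cores overlap, we compare the original and the deformed system through a sequential thinning. To obtain the Poisson limits, we condition on a grid of corridors, which makes the cubes between them independent. We then define the shift implicitly, as the level with one expected exceedance, and check that raising it by $u$ multiplies this expectation by $e^{-u}$ asymptotically. This way of constructing a shift is used for Poisson--Laguerre tessellations in \cite{SSP}. Here it is applied to conditional expectations.

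Section \ref{sec:prelim} collects estimates for Gibbs processes and formulas for the intensities of large balls. The virial theorem and Theorem \ref{thm:contact} are proved in Section \ref{sec:contact}. Section \ref{sec:main} contains the proofs of Theorem \ref{thm:main} and Corollary \ref{cor:main}, and Section \ref{sec:mixing} those of Theorem \ref{thm:mixing} and Corollary \ref{cor:examples}. Theorem \ref{thm:small} is proved in Section \ref{sec:small}.

\section{Preliminaries}\label{sec:prelim}

Unless stated otherwise, the constants $C$, $c$ and those in $O(\cdot)$ depend only on $d,z,a$ and $H$.

\subsection{Gibbs processes}

Let $\omega$ be an admissible configuration in a ball of radius $3$, and let $c_y,c_y'\in[0,\sup a]$ for $y\in\omega$. By (A1), either these numbers are at most one or $\#\omega\le C$. Hence, by telescoping,
\begin{equation}\label{eq:products}
\prod_{y\in\omega}c_y\le C,\qquad\Big|\prod_{y\in\omega}c_y-\prod_{y\in\omega}c_y'\Big|\le C\sum_{y\in\omega}|c_y-c_y'| .
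\end{equation}
In particular, there is a constant $\lambda$ such that, for admissible $\tau$,
\begin{equation}\label{eq:stable}
w(\{x_1,\dots,x_k\}\mid\tau)\le\lambda^k\quad\text{and, if $k\ge2$,}\quad w(\{x_1,\dots,x_k\}\mid\tau)\le C\lambda^ka(x_1-x_2).
\end{equation}
Let $\eta$ be Gibbs in $D$. The Georgii--Nguyen--Zessin (GNZ) formula, see \cite[Section 2]{LO}, states that for measurable $F\ge0$,
\[
\e\sum_{\substack{x_1,\dots,x_k\in\eta\cap D\\ \text{distinct}}}F(\mathbf x,\eta\setminus\{x_1,\dots,x_k\})=\int_{D^k}\e\big[F(\mathbf x,\eta)\,w(\{x_1,\dots,x_k\}\mid\eta)\big]\dx\mathbf x .
\]
So the correlation functions of $\eta$ in $D$ obey the bounds \eqref{eq:stable}, and the number of points of $\eta\cap D$ in a ball of bounded radius has bounded moments of every order. For bounded $\Lambda\subseteq D$, the density of $\eta\cap\Lambda$ with respect to $\mathrm d\omega$ is at most $\lambda^{\#\omega}$. In particular, almost surely no $d+2$ points of $\eta\cap D$ lie on a sphere. Finally, $\eta$ remains Gibbs in $D'\subseteq D$ if its law is reweighted by a function of $\eta\setminus D'$ or conditioned on $\eta\setminus D'$.

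\subsection{Partition functions}

The following estimates are standard. We include the proof since we need them uniformly in the boundary condition.

\begin{lemma}\label{lem:Z}
The pressure exists and is positive. For $L\ge1$ and admissible $\tau\subseteq\rd\setminus\Lambda$ the following hold.
\begin{itemize}
\item[a)] If $\Lambda$ is a cube of side $L$, then $\log Z(\Lambda,\tau)=pL^d+O(L^{d-1})$.
\item[b)] If $\Lambda$ is convex with diameter at most $L$, then $\log Z(\Lambda,\tau)=p|\Lambda|+O(L^{d-1/2})$.
\item[c)] If $p$ is differentiable at $z$ and $\Lambda$ is a cube of side $L$, then the mean number of points under $\p_{\Lambda,\tau}$ is $zp'(z)L^d+o(L^d)$, uniformly in $\tau$. For almost every $z$ the error is $O(L^{d-1/2})$.
\end{itemize}
\end{lemma}

\begin{proof}
For $\Lambda'\subseteq\Lambda$, \eqref{eq:stable} gives $1\le Z(\Lambda,\tau)/Z(\Lambda',\tau)\le e^{\lambda|\Lambda\setminus\Lambda'|}$. Suppose that $\Lambda$ contains $m$ disjoint cubes of side $l\ge1$. Let $\Lambda'$ be the union of the concentric cubes of side $(l-2)^+$. These interact neither with each other nor with $\tau$, so
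\[
\big|\log Z(\Lambda,\tau)-m\log Z([0,l]^d,\emptyset)\big|\le C\big(|\Lambda|-ml^d+ml^{d-1}\big).
\]
Letting $\Lambda$ run through growing cubes shows that $p$ exists and differs from $l^{-d}\log Z([0,l]^d,\emptyset)$ by at most $C/l$. The case $m=1$ now gives a), and a grid of mesh $l=\sqrt L$ gives b). Using well separated unit cubes we obtain $p\ge2^{-d}\log(1+z)$.

For c), replace $z$ by $ze^s$ with $|s|\le1$. Then $\log Z(\Lambda,\tau)$ is convex in $s$, its derivative at $0$ is the mean number of points, and a) holds uniformly in $s$. So the mean divided by $L^d$ lies between
\[
\frac{p(z)-p(ze^{-s})}s-\frac C{sL}\quad\text{and}\quad\frac{p(ze^s)-p(z)}s+\frac C{sL}
\]
for $s\in(0,1]$. Take $s=L^{-1/2}$ and recall that a convex function has a second order Taylor expansion almost everywhere.
\end{proof}

We call $p|B|$ the \emph{size} of a ball $B$. Let $r_t:=(t/(v_dp))^{1/d}$ be the radius of a ball of size $t$, and put $\theta:=1-1/(2d)$. If $\eta$ is Gibbs in a ball $B$ of size $t\ge1$, then Lemma \ref{lem:Z} b) yields
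\begin{equation}\label{eq:void}
\p(\eta\cap B=\emptyset\mid\eta\setminus B)=Z(B,\eta\setminus B)^{-1}=\exp(-t+O(t^\theta)).
\end{equation}

\subsection{Intensities of large balls and Poisson approximation}

Let $\mathcal S$ be the set of all $\mathbf u=(u_0,\dots,u_d)\in(\sph)^{d+1}$ whose convex hull contains the origin in its interior. We call $\mathbf u$ a \emph{shape} of the hole $B(y,r)$ if the points on its boundary are $y+ru_0,\dots,y+ru_d$.

\begin{lemma}\label{lem:intensity}
Let $\eta$ be Gibbs in $D$ and put $q_y(t):=\p(\eta\cap B(y,r_t)=\emptyset)$. Consider only centers $y$ and sizes $t$ with $r_t\ge1$ and $B(y,2r_t)\subseteq D$.
\begin{itemize}
\item[a)] The expected number of nearest neighbour balls with center in a Borel set $A$ and size larger than $t$ is $z\int_Aq_y(t)\dx y$.
\item[b)] The intensity measure of the centers and sizes of the holes has the density
\begin{equation}\label{eq:holes}
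\frac{t^{d-1}q_y(t)}{d(d+1)(v_dp)^d}\int_{\mathcal S}|\conv\mathbf u|\;\e\big[w(y+r_t\mathbf u\mid\eta)\,\big|\,\eta\cap B(y,r_t)=\emptyset\big]\,\sigma^{d+1}(\mathrm d\mathbf u).
\end{equation}
The same formula, with a symmetric subset of $\mathcal S$ in place of $\mathcal S$, applies to holes with shape in this subset.
\item[c)] One has $\int_{\mathcal S}|\conv\mathbf u|\,\sigma^{d+1}(\mathrm d\mathbf u)=d(d+1)v_d^d\,\alpha_d$.
\end{itemize}
\end{lemma}

\begin{proof}
Part a) follows from the GNZ formula, because $\kappa(y,\eta)=z$ if $\eta\cap B(y,1)=\emptyset$. For b), each hole corresponds to $(d+1)!$ ordered tuples of points. Apply the GNZ formula and the spherical Blaschke--Petkantschin formula \cite[Theorem 7.3.1]{SW}, which for $x_i=y+ru_i$ reads
\[
\mathrm dx_0\cdots\mathrm dx_d=d!\,r^{d^2-1}|\conv\mathbf u|\dx y\dx r\,\sigma^{d+1}(\mathrm d\mathbf u).
\]
Then substitute $t=v_dp\,r^d$.

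For c), note that for almost every $\mathbf u$ exactly two of the $2^{d+1}$ tuples $(\pm u_0,\dots,\pm u_d)$ belong to $\mathcal S$. Their convex hulls have the volume $\frac1{d!}\sum_i|\det(u_j)_{j\ne i}|$. Moreover, $\frac1{d!}\int|\det(u_1,\dots,u_d)|\dx\sigma^d$ is the volume of the zonoid $\int[0,u]\,\sigma(\mathrm du)$, which is a ball of radius $v_{d-1}$. So the integral equals $2^{-d}(d+1)\cdot dv_d\cdot v_dv_{d-1}^d$.
\end{proof}

\begin{lemma}\label{lem:Laplace}
Let $\mu_1,\dots,\mu_m$ be independent finite point processes with $N_1,\dots,N_m$ points, let $\mu:=\sum_j\mu_j$ and let $f\ge0$ be measurable. Then
\[
\Big|\e e^{-\int f\dx\mu}-\exp\Big(-\e\int(1-e^{-f})\dx\mu\Big)\Big|\le\sum_{j=1}^m\Big(\e(N_j-1)^++(\e N_j)^2\Big).
\]
\end{lemma}

\begin{proof}
The difference $\int(1-e^{-f})\dx\mu_j-(1-e^{-\int f\dx\mu_j})$ lies between $0$ and $(N_j-1)^+$. Together with $|e^{-x}-1+x|\le x^2$ for $x\ge0$, this proves the case $m=1$. In general, both terms on the left are products over $j$ of numbers in $[0,1]$, so the errors add up.
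\end{proof}

\section{The contact theorem}\label{sec:contact}

In Section \ref{subsec:stress} we define the mean stress and compute its average over a large cube. In Section \ref{subsec:wall} we relate it to the density at a wall and prove Theorem \ref{thm:contact}.

\subsection{Computation of the mean stress}\label{subsec:stress}

Let $\prec$ be the lexicographic order and $\omega_{\prec x}:=\{y\in\omega:y\prec x\}$, so that $H(\omega)=\sum_{x\in\omega}h(x,\omega_{\prec x})$. By (A2), $H$ is $L_0$-Lipschitz in each point. Hence $h(x,\omega)$ is $2L_0$-Lipschitz in each point of $\omega$, and it is differentiable almost everywhere. For a $d\times d$ matrix $M$ put
\[
h_M(x,\omega):=\sum_{y\in\omega\cap B(x,1)}\langle\nabla_yh(x,\omega),M(y-x)\rangle .
\]
For an admissible point process $\eta$ define
\[
Y(x,y):=z^2\,\e\Big[e^{-h(x,\eta)-h(y,\eta\cup\{x\})}\prod_{x'\in\eta}a(x-x')a(y-x')\Big].
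\]
This function is symmetric and bounded by $C$. Where $\eta$ is Gibbs, its second correlation function is $a(x-y)Y(x,y)$. If $\eta$ is Gibbs in $B(x,3)$, then $Y(x,\cdot)$ is $C$-Lipschitz on $B(x,2)$. This follows from \eqref{eq:products} and
\[
\e\sum_{x'\in\eta}|a(y-x')-a(y'-x')|\le\lambda\,|Da|(\rd)\,|y-y'|,\qquad y,y'\in B(x,2).
\]
For such $x$ we define the \emph{mean stress}
\[
T_M(x):=\e\big[\kappa(x,\eta)\big(\tr M-h_M(x,\eta_{\prec x})\big)\big]+\frac12\int Y(x,x+v)\,\langle Mv,Da(\mathrm dv)\rangle .
\]
It is linear in $M$, and $|T_M(x)|\le C\|M\|$.

\begin{prop}\label{prop:virial}
Let $\Lambda$ be a cube of side $L\ge1$ and let $\eta$ be Gibbs in the $3$-neighbourhood of $\Lambda$. Then, for every matrix $M$,
\[
\Big|L^{-d}\int_\Lambda T_M(x)\dx x-p\tr M\Big|\le C\|M\|L^{-1/4}.
\]
\end{prop}

We prepare the proof with a construction and two lemmas. Assume $\|M\|\le1$, let $0<\eps\le1/4$ and put $A:=I+\eps M$. Define
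\[
a'(v):=a(Av),\qquad H'(\omega):=H(A\omega)-\#\omega\,\log\det A ,
\]
and mark by a prime all quantities built from $(z,a',H')$ instead of $(z,a,H)$. The primed interaction has range less than $2$, and a change of variables gives $\int_\Lambda w'(\omega)\dx\omega=Z(A\Lambda,\emptyset)$. Let $a_0:=\min\{a,a'\}$ and $\Delta:=|a'-a|$. The function $\Delta$ vanishes outside $B(0,2)$, and
\begin{equation}\label{eq:small}
\int\Delta(v)\dx v\le C\eps,\qquad|h'(x,\omega)-h(x,\omega)|\le C\eps\big(1+\#(\omega\cap B(x,2))\big).
\end{equation}
Moreover, if $F$ is bounded by $C$ and $C$-Lipschitz on $B(0,2)$, then
\begin{equation}\label{eq:BV}
\int(a'(v)-a(v))F(v)\dx v=\eps\int F(v)\,\langle Mv,Da(\mathrm dv)\rangle+O(\eps^2).
\end{equation}
For smooth $a$, the two statements about $a'$ follow by writing $a'(v)-a(v)=\int_0^\eps\langle\nabla a(v+sMv),Mv\rangle\dx s$ and taking $v+sMv$ as the new variable. The general case follows by mollification. The statement about $h'$ follows from translation invariance and the Lipschitz property.

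We thin a finite admissible configuration $\omega$ as follows. Visit its points in increasing order, and keep $x$ with probability $\prod_y a_0(x-y)/a(x-y)$, where $y$ runs through the points kept so far. To describe the outcome, put
\begin{align*}
w_0(\varphi)&:=z^{\#\varphi}\prod_{\{x,y\}\subseteq\varphi}a_0(x-y),\\
g(x,\varphi)&:=\Big(\prod_{y\in\varphi,\,y\prec x}a(x-y)-\prod_{y\in\varphi,\,y\prec x}a_0(x-y)\Big)\prod_{y\in\varphi,\,y\succ x}a(x-y),\\
m(\varphi,\psi)&:=z^{\#\psi}e^{-H(\varphi\cup\psi)}\prod_{\{x,y\}\subseteq\psi}a(x-y)\prod_{x\in\psi}g(x,\varphi),\qquad\Xi(\varphi):=\int_\Lambda m(\varphi,\psi)\dx\psi .
\end{align*}
Multiplying the probabilities of the individual decisions shows that exactly the points of $\varphi\subseteq\omega$ are kept with probability $w_0(\varphi)m(\varphi,\omega\setminus\varphi)/w(\omega)$. Hence
\[
w(\omega)=\sum_{\varphi\subseteq\omega}w_0(\varphi)\,m(\varphi,\omega\setminus\varphi).
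\]
This also holds if $\omega$ is not admissible, since then all terms vanish. The primed system satisfies the corresponding identity with the same function $w_0$. Integrating, we obtain
\begin{equation}\label{eq:twoZ}
Z(\Lambda,\emptyset)=\int_\Lambda w_0(\varphi)\Xi(\varphi)\dx\varphi,\qquad Z(A\Lambda,\emptyset)=\int_\Lambda w_0(\varphi)\Xi'(\varphi)\dx\varphi .
\end{equation}
In the next two lemmas, $\eta$ is as in Proposition \ref{prop:virial}, $\omega:=\eta\cap\Lambda$, and $\varphi$ is the thinning of $\omega$.

\begin{lemma}\label{lem:upper}
One has $\e\log\big(\Xi'(\varphi)/\Xi(\varphi)\big)\le\eps\,p\tr(M)L^d+C(\eps^2L^d+L^{d-1/2})$.
\end{lemma}

\begin{proof}
The thinning of a configuration with law $\p_{\Lambda,\emptyset}$ has the density $w_0\Xi/Z(\Lambda,\emptyset)$. By \eqref{eq:twoZ}, the mean of $\Xi'/\Xi$ under this law is $Z(A\Lambda,\emptyset)/Z(\Lambda,\emptyset)$.

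Let $N_\partial$ be the number of points of $\omega$ within distance one of $\partial\Lambda$. By (A2) and \eqref{eq:products}, $w(\omega\mid\tau)\le C^{N_\partial}w(\omega)$ for all admissible $\tau$ outside $\Lambda$. Together with Lemma \ref{lem:Z} a), this shows that the law of $\omega$ has a density $f$ with respect to $\p_{\Lambda,\emptyset}$ satisfying $\log f\le C(N_\partial+L^{d-1})$. Thus $\e\log f(\omega)\le CL^{d-1}$, and Jensen's inequality gives
\[
\e\log\frac{\Xi'(\varphi)}{\Xi(\varphi)}\le\log\e\frac{\Xi'(\varphi)}{\Xi(\varphi)f(\omega)}+\e\log f(\omega)\le\log\frac{Z(A\Lambda,\emptyset)}{Z(\Lambda,\emptyset)}+CL^{d-1}.
\]
The claim follows from Lemma \ref{lem:Z} b) and $\det A=1+\eps\tr M+O(\eps^2)$.
\end{proof}

\begin{lemma}\label{lem:expansion}
One has $\e\log\big(\Xi'(\varphi)/\Xi(\varphi)\big)=\eps\int_\Lambda T_M(x)\dx x+O(\eps^2L^d+L^{d-1})$.
\end{lemma}

\begin{proof}
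Put
\[
J(x):=\sum_{y\in\omega}\Delta(x-y),\qquad N_x:=1+\#(\omega\cap B(x,4)),\qquad k(x,\varphi):=ze^{-h(x,\varphi)}g(x,\varphi).
\]
By \eqref{eq:products}, the functions $g,g',k,k'$ take values in $[0,CJ(x)]$ whenever their second argument is a subset of $\omega$. We write $U\approx V$ if $\e|U-V|\le C\eps^2L^d$.

\emph{Step 1: expansion of $\Xi$.} Given $\varphi$ and $s\in(0,1]$, let $\psi$ be a point process in $\Lambda$ with density proportional to $s^{\#\psi}m(\varphi,\psi)$. Its Papangelou intensity is $s$ times
\[
\tilde k(x,\psi):=ze^{-h(x,\varphi\cup\psi)}g(x,\varphi)\prod_{y\in\psi}a(x-y)\le CJ(x).
\]
We have $\tilde k(x,\psi)=k(x,\varphi)$ unless $\psi$ meets $B(x,2)$, and this has probability at most $C\int_{B(x,2)}J$. The logarithmic derivative in $s$ of $\int_\Lambda s^{\#\psi}m(\varphi,\psi)\dx\psi$ is the mean of $\#\psi/s$. By the GNZ formula, it equals the mean of $\int_\Lambda\tilde k(x,\psi)\dx x$. Integration over $s\in(0,1]$ yields
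\[
\Big|\log\Xi(\varphi)+H(\varphi)-\int_\Lambda k(x,\varphi)\dx x\Big|\le C\iint_{|x-x'|<2}J(x)J(x')\dx x\dx x'.
\]
By \eqref{eq:small}, the right-hand side is at most $C\eps^2$ times the number of pairs $(y,y')\in\omega^2$ with $|y-y'|<6$. So its mean is at most $C\eps^2L^d$. The same argument applies to the primed system, and hence
\begin{equation}\label{eq:step1}
\log\frac{\Xi'(\varphi)}{\Xi(\varphi)}\approx(H-H')(\varphi)+\int_\Lambda(k'-k)(x,\varphi)\dx x .
\end{equation}

\emph{Step 2: removal of the thinning.} Given $\omega$, a point $x\in\omega$ is deleted with probability at most $\sum_{y\in\omega\setminus\{x\}}\Delta(x-y)/a(x-y)$. The second bound in \eqref{eq:stable}, for pairs and triples, cancels the denominator. With \eqref{eq:small} it gives
\[
\e\sum_{x\in\omega\setminus\varphi}N_x\le C\eps L^d .
\]
Now put the deleted points back one at a time. Restoring $x$ changes $H-H'$ by at most $C\eps N_x$. It changes $k$ and $k'$ only on $B(x,2)$, and $\int_{B(x,2)}J\le C\eps N_x$. So \eqref{eq:step1} remains true with $\omega$ in place of $\varphi$ on the right-hand side.

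\emph{Step 3: the pair term.} Write the brackets in $g$ and $g'$ as telescoping sums. In each summand, replace all factors other than the difference by the corresponding values of $a$, using \eqref{eq:products}, and replace $h'$ by $h$, using \eqref{eq:small}. This gives
\begin{align*}
(k'-k)(x,\omega)&=ze^{-h(x,\omega)}\sum_{y\in\omega_{\prec x}}(a'-a)(x-y)\prod_{y'\in\omega\setminus\{y\}}a(x-y')\\
&\quad+O\Big(\eps N_xJ(x)+\sum_{y,y'\in\omega,\ y\ne y'}\Delta(x-y)\Delta(x-y')\Big).
\end{align*}
The error term has mean $O(\eps^2)$. The points $x$ within distance $2$ of $\partial\Lambda$ contribute $O(L^{d-1})$ to the mean of the integral over $\Lambda$. For all other $x$ we may replace $\omega$ by $\eta$. By the GNZ formula, the main term then has mean $\int_{y\prec x}(a'-a)(x-y)Y(x,y)\dx y$. Since this integrand is symmetric in $x$ and $y$, \eqref{eq:BV} yields
\[
\e\int_\Lambda(k'-k)(x,\omega)\dx x=\frac\eps2\int_\Lambda\int Y(x,x+v)\,\langle Mv,Da(\mathrm dv)\rangle\dx x+O(\eps^2L^d+L^{d-1}).
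\]

\emph{Step 4: the energy term.} By the GNZ formula,
\[
\e(H-H')(\omega)=\int_\Lambda\e\big[\kappa(x,\eta)\,(h-h')(x,\eta_{\prec x})\big]\dx x+O(L^{d-1}).
\]
Taylor's formula and the last part of (A2) show that the integral of $|h(0,A\psi)-h(0,\psi)-\eps h_M(0,\psi)|$ over $\psi\in B(0,2)^j$ is at most $C^j\eps^2$. The configuration $(\eta_{\prec x}-x)\cap B(0,2)$ has density at most $\lambda^{\#\psi}$, and $\log\det A=\eps\tr M+O(\eps^2)$. Summing over $j$ with the weights $\lambda^j/j!$, we get
\[
\e\big|(h-h')(x,\eta_{\prec x})-\eps\big(\tr M-h_M(x,\eta_{\prec x})\big)\big|\le C\eps^2 .
\]
Together with Step 3 and the definition of $T_M$, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:virial}]
By linearity we may assume $\|M\|=1$. Lemmas \ref{lem:upper} and \ref{lem:expansion} give
\[
L^{-d}\int_\Lambda T_M(x)\dx x\le p\tr M+C(\eps+\eps^{-1}L^{-1/2}).
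\]
Choose $\eps=L^{-1/4}/4$. The same inequality for $-M$ gives the lower bound.
\end{proof}

\subsection{Proof of Theorem \ref{thm:contact}}\label{subsec:wall}

\begin{prop}\label{prop:wall}
Let $O$ be either $B(0,1)$ or its complement, and let $X:\rd\to\rd$ be smooth with compact support $K$. Let $r\ge4$. Suppose that $\eta$ has no points in $rO$ and is Gibbs in $D:=\{x\notin rO:\dist(x,rK)<4\}$. Then
\[
\Big|\int_{\sph}\langle X(u),u\rangle\big(\e\kappa(ru,\eta)-p\big)\,\sigma(\mathrm du)\Big|\le C_Xr^{-1/5},
\]
where $C_X$ depends only on $X,d,z,a$ and $H$.
\end{prop}

\begin{proof}
In this proof, constants may depend on $X$. Put $X_r(x):=X(x/r)$ and $M_x:=DX(x/r)$, so that
\begin{equation}\label{eq:Taylor}
X_r(y)-X_r(x)=r^{-1}M_x(y-x)+O(r^{-2}),\qquad|y-x|\le2 .
\end{equation}
Let $a_\delta$ be the convolution of $a$ with a non-negative even mollifier of radius $\delta<1$. Then $\|\nabla a_\delta\|_1\le C$. Put
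\[
\kappa_\delta(x,\eta):=ze^{-h(x,\eta)}\prod_{y\in\eta}a_\delta(x-y).
\]
The law of $\eta$ is not changed. If $x$ lies in the closure of $rK\cap D$, then all points of $\eta\cap B(x,2)$ belong to $D$. Hence, by \eqref{eq:products},
\begin{equation}\label{eq:mollify}
\e|\kappa_\delta(x,\eta)-\kappa(x,\eta)|\le C\|a_\delta-a\|_1\longrightarrow0\quad\text{as }\delta\to0 .
\end{equation}

Let $\nu(u)=\pm u$ be the unit normal at $u\in\sph$ that points into $O$. Apply the divergence theorem to the Lipschitz field $X_r\,\kappa_\delta(\cdot,\eta)$ on the complement of $rO$, and take expectations. This gives
\begin{equation}\label{eq:balance}
r^{d-1}\int_{\sph}\langle X(u),\nu(u)\rangle\,\e\kappa_\delta(ru,\eta)\,\sigma(\mathrm du)=I_1-I_2+I_3,
\end{equation}
where
\begin{align*}
I_1&:=r^{-1}\int_D\tr(M_x)\,\e\kappa_\delta(x,\eta)\dx x,\qquad
I_2:=\e\int_D\kappa_\delta(x,\eta)\,\langle X_r(x),\nabla_xh(x,\eta)\rangle\dx x,\\
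I_3&:=\e\int_Dze^{-h(x,\eta)}\sum_{y\in\eta}\langle X_r(x),\nabla a_\delta(x-y)\rangle\prod_{y'\in\eta\setminus\{y\}}a_\delta(x-y')\dx x .
\end{align*}
We let $\delta\to0$ for fixed $r$. By \eqref{eq:mollify}, $\kappa_\delta$ may be replaced by $\kappa$ in $I_1$, in $I_2$ and on the left-hand side.

By the GNZ formula, the limit of $I_2$ is the mean of $\sum_{x\in\omega}\langle X_r(x),\nabla_xH(\omega)\rangle$, where $\omega:=\eta\cap D$. We differentiate the identity $H(\omega)=\sum_xh(x,\omega_{\prec x})$, keeping the order of the points fixed. Translation invariance shows that this sum almost surely equals
\[
\sum_{x\in\omega}\sum_{y\in\omega_{\prec x}}\langle\nabla_yh(x,\omega_{\prec x}),X_r(y)-X_r(x)\rangle .
\]
By \eqref{eq:Taylor} and the GNZ formula, the limit of $I_2$ is therefore
\[
r^{-1}\int_{D\cap rK}\e\big[\kappa(x,\eta)\,h_{M_x}(x,\eta_{\prec x})\big]\dx x+O(r^{d-2}).
\]

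In $I_3$ we apply the GNZ formula to the sum over $y$, and replace $a_\delta$ by $a$ in the product as in \eqref{eq:mollify}. Since $Y$ is symmetric and $\nabla a_\delta$ is odd, we find, up to terms that vanish as $\delta\to0$,
\begin{align*}
I_3&=\iint_{D^2}\langle X_r(x),\nabla a_\delta(x-y)\rangle\,Y(x,y)\dx y\dx x\\
&=\frac12\iint_{D^2}\langle X_r(y)-X_r(x),\nabla a_\delta(y-x)\rangle\,Y(x,y)\dx y\dx x\\
&=\frac1{2r}\int_{D\cap rK}\int_D\langle M_x(y-x),\nabla a_\delta(y-x)\rangle\,Y(x,y)\dx y\dx x+O(r^{d-2}).
\end{align*}
Let $D':=\{x\in rK:\dist(x,rO)>3\}$. The set $(D\cap rK)\setminus D'$ has volume $O(r^{d-1})$, so it contributes $O(r^{d-2})$ to each of the three terms. For $x\in D'$, the inner integral in the last line converges to $\int Y(x,x+v)\langle M_xv,Da(\mathrm dv)\rangle$, because $Y(x,\cdot)$ is continuous on $B(x,2)$. So \eqref{eq:balance} becomes
\begin{equation}\label{eq:balance2}
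\int_{\sph}\langle X(u),\nu(u)\rangle\,\e\kappa(ru,\eta)\,\sigma(\mathrm du)=r^{-d}\int_{D'}T_{M_x}(x)\dx x+O(r^{-1}).
\end{equation}

Finally, tile $\rd$ by cubes of side $L:=r^{4/5}$. On each cube, $M_x$ varies by $O(L/r)$. We apply Proposition \ref{prop:virial} to the cubes whose $3$-neighbourhood lies in $D$. Every other cube that meets $D'$ is either within distance $3$ of $rO$, or within distance $3$ of the complement of $rK$. The cubes of the first kind have total volume $O(Lr^{d-1})$. On those of the second kind, $\|M_x\|=O(L/r)$. Hence the right-hand side of \eqref{eq:balance2} equals
\[
p\int_{\rd\setminus O}\dv X(x)\dx x+O(L^{-1/4}+L/r)=p\int_{\sph}\langle X(u),\nu(u)\rangle\,\sigma(\mathrm du)+O(r^{-1/5}).\qedhere
\]
\end{proof}

We write $\e_r$ for the expectation conditioned on $\eta\cap B(0,r)=\emptyset$. If $\eta$ is Gibbs in $B(0,3r)$, then under this conditional law it is Gibbs in $B(0,3r)\setminus B(0,r)$.

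\begin{proof}[Proof of Theorem \ref{thm:contact}]
Fix a smooth $X$ with support in $B(0,2)$ and $X(u)=u$ on $\sph$. Part b) is Proposition \ref{prop:wall} with $O=\rd\setminus B(0,1)$.

For a), put $e(s):=\p(\eta\cap B(0,s)=\emptyset)$ for $s\in[r,r']$. This is positive by \eqref{eq:void}. The GNZ formula, applied to the point of $\eta$ closest to the origin, gives
\[
e(r)-e(s)=\int_r^st^{d-1}e(t)\int_{\sph}\e_t\kappa(tu,\eta)\,\sigma(\mathrm du)\dx t .
\]
So $\log e$ is absolutely continuous. By Proposition \ref{prop:wall} with $O=B(0,1)$, its derivative is almost everywhere $-dv_ds^{d-1}(p+O(s^{-1/5}))$. Integration over $[r,r']$ completes the proof.
\end{proof}

For the holes we also need the correlation functions at the wall.

\begin{cor}\label{cor:wall}
Let $k\ge1$ and let $F:(\sph)^k\to\R$ be bounded and measurable. As $r\to\infty$, uniformly over all $\eta$ that are Gibbs in $B(0,3r)$,
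\[
\int F(\mathbf u)\,\e_rw(\{ru_1,\dots,ru_k\}\mid\eta)\,\sigma^k(\mathrm d\mathbf u)\longrightarrow p^k\int F\dx\sigma^k .
\]
\end{cor}

\begin{proof}
The products $f_1(u_1)\cdots f_k(u_k)$ of smooth functions with pairwise disjoint supports span a dense subspace of $L^1(\sigma^k)$. By \eqref{eq:stable} it suffices to treat such a product. On its support, $w(\{ru_1,\dots,ru_k\}\mid\eta)=\prod_i\kappa(ru_i,\eta)$ for large $r$.

Choose $X$ with $\langle X(u),u\rangle=f_k(u)$ on $\sph$, such that its support lies in $B(0,2)$ and is disjoint from the supports of $f_1,\dots,f_{k-1}$. Fix $u_1,\dots,u_{k-1}$ in these supports. If $\Pi:=\prod_{i<k}\kappa(ru_i,\eta)$ has positive conditional mean, reweight the conditional law by $\Pi$. The Gibbs property is preserved outside the balls $B(ru_i,1)$, so Proposition \ref{prop:wall} applies for large $r$. It gives
\[
\int f_k(u)\,\e_r[\Pi\,\kappa(ru,\eta)]\,\sigma(\mathrm du)=\e_r[\Pi]\Big(p\int f_k\dx\sigma+O(r^{-1/5})\Big).
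\]
This is trivially true if $\e_r\Pi=0$. The claim follows by induction on $k$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Throughout, $\rho$ is large. We put
\[
n:=\log\rho^d,\qquad\ell:=\exp\big(n^{1-1/(4d)}\big).
\]
Thus $\ell=\rho^{o(1)}$, while $e^{Cn^\theta}/\ell\to0$ for every $C$.

Tile $\rd$ by cubes of side $\ell$. For each tile contained in $W_\rho$, take the concentric cube of side $\ell-2$, and let $\mathcal Q$ be the family of these cubes. Let $\G$ be the $\sigma$-algebra generated by the points of $\eta$ outside their union. Given $\G$, the processes $\eta\cap Q$, $Q\in\mathcal Q$, are independent, and $\eta$ is Gibbs in each $Q$. Let $Q^\circ$ be the set of points of $Q$ at distance more than $3r_{2n}$ from $\partial Q$, and put $U:=\bigcup_{Q\in\mathcal Q}Q^\circ$. Then
\begin{equation}\label{eq:corridor}
|W_\rho\setminus U|\le C\rho^d\big(r_{2n}/\ell+\ell/\rho\big),
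\end{equation}
where from now on constants may also depend on $W$. All estimates for conditional expectations given $\G$ are uniform in the conditioning.

For $y\in U$ and $t\in[n/2,2n]$ let $q_y(t):=\p(\eta\cap B(y,r_t)=\emptyset\mid\G)$. By \eqref{eq:void} and Theorem \ref{thm:contact} a), $\log q_y$ is Lipschitz and
\begin{equation}\label{eq:q}
q_y(t)=\exp(-t+O(n^\theta)),\qquad-\frac{q_y'(t)}{q_y(t)}=1+O\big(n^{-1/(5d)}\big)\quad\text{for almost every }t .
\end{equation}
So there is a unique $S_\rho\in[n/2,2n]$ with
\begin{equation}\label{eq:shift}
z\int_Uq_y(S_\rho)\dx y=1 .
\end{equation}
It is $\G$-measurable and satisfies $|S_\rho-n|\le Cn^\theta$. Let $\pi_\rho$ be the image of the probability measure $zq_y(S_\rho)\mathbf 1_U(y)\dx y$ under $y\mapsto y/\rho$.

Define the \emph{height} of a nearest neighbour ball of size $t$ as $t-S_\rho$, and that of a hole of size $t$ as $t-S_\rho-b_\rho$. The heights are the atoms of $\xi_\rho$ and $\chi_\rho$. Fix $u_*\in\R$, on which constants may depend. An \emph{exceedance} is a nearest neighbour ball or a hole with center in $U$, size at most $2n$ and height larger than $u_*$. Let $N_Q$ be the number of exceedances with center in $Q$. Given $\G$, these exceedances are determined by $\eta\cap Q$.

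\begin{lemma}\label{lem:discard}
With probability tending to one, every nearest neighbour ball and every hole with center in $W_\rho$ and height larger than $u_*$ is an exceedance.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:intensity}, \eqref{eq:stable} and \eqref{eq:void}, the expected number of balls of either type with center in $A$ and size larger than $t$ is at most $|A|\exp(-t+Ct^\theta)$ for large $t$. This tends to zero for $A=W_\rho$ and $t=2n$. A ball of height larger than $u_*$ has size larger than $n-Cn^\theta$. For this value of $t$ and $A=W_\rho\setminus U$, the bound tends to zero by \eqref{eq:corridor}.
\end{proof}

\begin{lemma}\label{lem:mean}
For each of the two types, the conditional intensity measure, given $\G$, of the centers $y$ and heights $u$ of the exceedances has a density $zq_y(S_\rho)\,e_\rho(y,u)$ on $U\times(u_*,\infty)$. Here $e_\rho(y,u)\le Ce^{-u/2}$, and $e_\rho(y,u)\to e^{-u}$ uniformly for $y\in U$ and bounded $u$.
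\end{lemma}

\begin{proof}
For nearest neighbour balls, Lemma \ref{lem:intensity} a) gives the density $-zq_y'(S_\rho+u)$ as long as $S_\rho+u\le2n$. The claim then follows from \eqref{eq:q}.

For holes, Lemma \ref{lem:intensity} b), c) and Corollary \ref{cor:wall} give the density
\[
(1+o(1))\,\alpha_d\,p\,t^{d-1}q_y(t),\qquad t=S_\rho+b_\rho+u\le2n .
\]
Since $b_\rho\,n^{-1/(5d)}\to0$, \eqref{eq:q} yields
\[
q_y(S_\rho+b_\rho)=(1+o(1))\,e^{-b_\rho}q_y(S_\rho)=(1+o(1))\,\frac{z\,q_y(S_\rho)}{\alpha_d\,p\,n^{d-1}} .
\]
Now use \eqref{eq:q} once more, together with $t\le2n$ and the fact that $t/n\to1$ for bounded $u$.
\end{proof}

\begin{lemma}\label{lem:cluster}
One has $\sum_{Q\in\mathcal Q}\big(\e[(N_Q-1)^+\mid\G]+\e[N_Q\mid\G]^2\big)\to0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:mean} and \eqref{eq:q}, we have $\sum_Q\e[N_Q\mid\G]\le C$ and $\e[N_Q\mid\G]\le\ell^de^{-n+Cn^\theta}\to0$. This takes care of the squares.

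Call an exceedance $B(y,r)$ \emph{dominated} if the same cube $Q$ contains another exceedance $B(y',r')$ with $r'\ge r$. Then $(N_Q-1)^+$ is at most the number of dominated exceedances in $Q$. Fix $\delta\in(0,1/2)$, and call a hole \emph{flat} if the convex hull of its shape does not contain $B(0,\delta)$. The set of such shapes in $\mathcal S$ decreases to the empty set as $\delta\to0$. By \eqref{eq:holes}, \eqref{eq:stable} and the computation in Lemma \ref{lem:mean}, the conditional mean number of flat exceedances is at most a quantity $\iota(\delta)$, independent of $\rho$, with $\iota(\delta)\to0$ as $\delta\to0$.

Let $B(y,r)$ be dominated by $B(y',r')$ and not a flat hole. Write $y'=y+se$ with $s>0$ and $|e|=1$. The ball $B(y',r')$ contains no point of $\eta$ except possibly $y'$. We claim that $s\ge2\delta r$. If $B(y,r)$ is a nearest neighbour ball, then $y\in\eta$, and so $s\ge r'\ge r$. If it is a hole, one of its boundary points $x=y+ru_i\in\eta$ satisfies $\langle u_i,e\rangle\ge\delta$. For $s<2\delta r$ we would get
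\[
0<|x-y'|^2\le r^2-s(2\delta r-s)<r'^2,
\]
which is impossible. This proves the claim.

It follows that the ball of radius $\delta r/2$ around $y'+(r'-\delta r/2)e$ lies in $B(y',r')\setminus\{y'\}$ and is disjoint from $B(y,r)$. For large $\rho$ it contains a ball $B'\subseteq Q$ of radius $\delta r_{n/2}/4$ with center in $\mathbb Z^d$. This ball $B'$ is empty and disjoint from $B(y,r)$. There are at most $C\ell^d$ choices of $B'$ in $Q$. By \eqref{eq:void}, each of them is empty with conditional probability at most $e^{-c\delta^dn}$, given all points outside $B'$. Hence, for $y\in Q^\circ$ and $t\in[n/2,2n]$,
\[
\p\big(B(y,r_t)\text{ and some such $B'$ disjoint from it are empty}\,\big|\,\G\big)\le C\ell^de^{-c\delta^dn}q_y(t).
\]
We repeat the GNZ computations of Lemma \ref{lem:intensity} with this event in place of the void event, taking $t=S_\rho+u_*$ for the nearest neighbour balls and bounding $w$ by $\lambda^{d+1}$ for the holes. This gives
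\[
\sum_{Q\in\mathcal Q}\e[(N_Q-1)^+\mid\G]\le\iota(\delta)+C\ell^de^{-c\delta^dn}.
\]
Let first $\rho\to\infty$ and then $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\hat\xi_\rho$ and $\hat\chi_\rho$ be the processes $\xi_\rho$ and $\chi_\rho$ marked with the rescaled centers. Let $f,f'\ge0$ be continuous functions on $W\times(-\infty,\infty]$ that vanish for $u\le u_*$. By Lemma \ref{lem:discard}, restricting both processes to the exceedances changes their conditional Laplace functional by a term that tends to zero in probability. We apply Lemma \ref{lem:Laplace}, conditionally on $\G$, to the exceedances in the cubes $Q\in\mathcal Q$, labelled by their type. By Lemmas \ref{lem:mean} and \ref{lem:cluster},
\begin{equation}\label{eq:Laplace}
\e\Big[e^{-\int f\dx\hat\xi_\rho-\int f'\dx\hat\chi_\rho}\,\Big|\,\G\Big]-\exp\Big(-\iint\big(2-e^{-f(y,u)}-e^{-f'(y,u)}\big)e^{-u}\dx u\,\pi_\rho(\mathrm dy)\Big)\longrightarrow0
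\end{equation}
in probability. If $f$ and $f'$ do not depend on $y$, the second term is the joint Laplace functional of $(\zeta,\zeta')$. Convergence in distribution of point processes is determined by the Laplace functionals at countably many functions, see \cite[Chapter 4]{Kallenberg}. Passing to almost surely convergent subsequences, we conclude that the conditional law of $(\xi_\rho,\chi_\rho)$ given $\G$ converges weakly in probability to the law of $(\zeta,\zeta')$. Since $S_\rho$ is $\G$-measurable, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Cover $\partial W_\rho$ by $C\rho^{d-1}$ unit balls. By \eqref{eq:void}, the probability that some point of $\partial W_\rho$ is the center of an empty ball of size $\theta n$ is at most $\rho^{d-1}e^{-\theta n+o(n)}=\rho^{-1/2+o(1)}$. By Theorem \ref{thm:main}, with probability tending to one there is a larger hole with center in $W_\rho$. In that case the maximum defining $C_\rho$ is attained in the interior of $W_\rho$, so $C_\rho$ is the largest radius of a hole with center in $W_\rho$.

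The largest atoms of $\xi_\rho$ and $\chi_\rho$ converge jointly to those of $\zeta$ and $\zeta'$. The atoms of $\zeta$ are $-\log\Gamma_j$, where $\Gamma_1<\Gamma_2<\dots$ is a unit rate Poisson process on $(0,\infty)$. This gives a). Part b) follows because the variables $(\Gamma_j/\Gamma_{j+1})^j$ are independent and uniform on $[0,1]$. Part c) follows from a), since $G'-G$ has the logistic distribution.
\end{proof}

\section{Proof of Theorem \ref{thm:mixing}}\label{sec:mixing}

We keep the notation of Section \ref{sec:main}.

\begin{proof}[Proof of Theorem \ref{thm:mixing}]
By \eqref{eq:void} and Theorem \ref{thm:contact} a), $s_\rho$ is well defined for large $\rho$, and $s_\rho=n+O(n^\theta)$. For a Borel set $A\subseteq W$ put
\[
V(A):=\sum_{Q\in\mathcal Q}V_Q,\qquad V_Q:=z\int_{Q^\circ\cap\rho A}q_y(s_\rho)\dx y .
\]
By stationarity and \eqref{eq:corridor}, $\e V(A)=\rho^{-d}|U\cap\rho A|\to|A|$.

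The variable $V_Q$ depends only on the points of $\eta$ within distance one of $Q$. By \eqref{eq:q}, it satisfies $0\le V_Q\le\ell^d\rho^{-d}e^{Cn^\theta}$. If the centers of two cubes are more than $\sqrt\rho$ apart, we bound the covariance by applying \eqref{eq:mixing} to the level sets of the two variables. For the other pairs we use the trivial bound. As $\#\mathcal Q\le\rho^d/\ell^d$, we obtain, with constants depending also on those in \eqref{eq:mixing},
\[
\operatorname{Var}V(A)\le Ce^{Cn^\theta}\big(\rho^{-d/2}+\ell^C\rho^{-\vartheta/2}\big)\longrightarrow0 .
\]
So $V(A)\to|A|$ in probability. By \eqref{eq:q} and \eqref{eq:shift}, $|S_\rho-s_\rho|\le2|\log V(W)|$ for large $\rho$, and this tends to zero in probability. Another application of \eqref{eq:q} gives $\pi_\rho(A)\to|A|$ in probability for every $A$. Inserting this into \eqref{eq:Laplace} and taking expectations proves the convergence of the marked processes.
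\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:examples}]
We verify \eqref{eq:mixing}. Here $\ell\ge1$ is arbitrary, and we may assume $|x|\ge8d\ell$.

a) For $\beta>0$, $\kappa(x,\omega)$ is increasing in $\omega$. By \cite[Theorem 1.1]{GK}, a finite point process with Papangelou intensity $\kappa_2$ stochastically dominates one with Papangelou intensity $\kappa_1$ if $\kappa_1(x,\omega)\le\kappa_2(x,\omega')$ for all $\omega\subseteq\omega'$. Hence $\p_{\Lambda,\tau}$ dominates $\p_{\Lambda,\emptyset}$ for every $\tau$.

Let $z$ be such that the error in Lemma \ref{lem:Z} c) is $O(L^{d-1/2})$. Take a cube $\Lambda$ whose side $L\in[|x|/(4d),|x|/(2d)]$ is a multiple of $2\ell$, and divide it into cubes of side $2\ell$. The mean numbers of points in $\Lambda$ under $\p$ and under $\p_{\Lambda,\emptyset}$ differ by at most $CL^{d-1/2}$. So for one of the small cubes, say $K$, the corresponding difference is at most $C\ell^dL^{-1/2}$. By stationarity we may translate $\Lambda$ so that $K=[-\ell,\ell]^d$. Then $\Lambda$ is disjoint from $B(x,\ell)$. In a monotone coupling, two configurations differ in $K$ with probability at most the difference of their mean numbers of points in $K$. Therefore
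\[
\e\big|\p(E\mid\eta\setminus\Lambda)-\p_{\Lambda,\emptyset}(E)\big|\le C\ell^dL^{-1/2},
\]
which gives \eqref{eq:mixing} with $\vartheta=1/2$.

b) We use the strong spatial mixing theorem of \cite{MP}. It states that for $z<e/\Delta_\phi$ there are $C,c>0$ with the following property. If two finite volume Gibbs measures have activity functions that are bounded by $z$ and agree within distance $s$ of a bounded set $K$, then their restrictions to $K$ have total variation distance at most $C|K|e^{-cs}$. A boundary condition outside $\Lambda=B(0,|x|/2)$ only lowers the activity within distance one of $\partial\Lambda$. Taking $K=B(0,\ell)$ gives \eqref{eq:mixing}.
\end{proof}

\section{Proof of Theorem \ref{thm:small}}\label{sec:small}

For hard spheres, $Da(\mathrm dv)=v\,\sigma(\mathrm dv)$, and so
\[
T_I(x)=d\,\e\kappa(x,\eta)+\frac12\int_{\sph}Y(x,x+v)\,\sigma(\mathrm dv).
\]
We use the cubes of Section \ref{sec:main} and let $Y$ refer to the conditional law given $\G$. Proposition \ref{prop:virial} with $M=I$ and Lemma \ref{lem:Z} c), both applied to the cube $Q^\circ$, give
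\begin{equation}\label{eq:contactvalue}
\frac12\int_{Q^\circ}\int_{\sph}Y(x,x+v)\,\sigma(\mathrm dv)\dx x=\big(d(p-\bar\gamma)+o(1)\big)|Q^\circ|,
\end{equation}
uniformly in $Q$ and in the conditioning. Now $Y(x,x+v)$ is $z^2$ times the probability that $B(x,1)\cup B(x+v,1)$ is empty. It is therefore at least $z^2e^{-2\lambda v_d}$, which shows that $p>\bar\gamma$.

Fix $u_*>0$, and call a pair $\{x,y\}\subseteq\eta$ \emph{close} if its rescaled gap $\rho^d(|x-y|-1)$ is at most $u_*$. Constants may depend on $u_*$. By \eqref{eq:stable} and \eqref{eq:corridor}, the expected number of close pairs with a point in $W_\rho\setminus U$ is at most $C\rho^{-d}|W_\rho\setminus U|$, which tends to zero. Every other close pair that meets $W_\rho$ lies in a single set $Q^\circ$. Let $N_Q$ now be the number of close pairs in $Q^\circ$.

By the GNZ formula, the Lipschitz continuity of $Y$ and \eqref{eq:contactvalue}, the rescaled gaps of these pairs have, given $\G$, an intensity measure on $[0,u_*]$ with density
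\[
\rho^{-d}|Q^\circ|\big(d(p-\bar\gamma)+o(1)\big).
\]
The sum of these densities over $Q\in\mathcal Q$ converges uniformly to $d(p-\bar\gamma)$. Two distinct pairs share at most one point, so \eqref{eq:stable} also yields
\[
\e[N_Q(N_Q-1)\mid\G]+\e[N_Q\mid\G]^2\le C\ell^{2d}\rho^{-2d}.
\]
The sum of these bounds over $Q\in\mathcal Q$ is at most $C\ell^d\rho^{-d}$, which tends to zero. Lemma \ref{lem:Laplace} now proves the Poisson convergence.

Finally, $\rho^d\big(2\min_{x\in\eta\cap W_\rho}r(x,\eta)-1\big)>u_*$ holds exactly when no close pair meets $W_\rho$. The probability of this event converges to $e^{-d(p-\bar\gamma)u_*}$, which gives the last assertion. \qed

\end{document}
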